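\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\hG}{\hat{G}}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\title{Distance colouring without one cycle length:\\ leading constants and the odd threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and Pirot showed that the largest distance-$t$ chromatic number of a $C_\ell$-free graph of maximum degree $d$ has order $d^t/\log d$ if $\ell\ge 2t+2$ is even, or if $t$ and $\ell\ge 3t$ are odd. They showed the same for the distance-$t$ chromatic index if $t\ge2$ and $\ell\ge 2t$ is even. We determine all three quantities to within a factor $2+o(1)$. For even $\ell$, we show that $(1+o(1))d^t/(t\log d)$ colours suffice for the vertices and $(2+o(1))d^t/(t\log d)$ for the edges, and we extend these bounds to a wide class of excluded subgraphs. For odd $\ell$ the factor $1/t$ cannot be gained: the answer lies between $(1/2-o(1))d^t/\log d$ and $(1+o(1))d^t/\log d$. We also prove that the threshold $3t$ is exact, in that the order is $d^t$ for every odd $\ell<3t$. This answers questions of Kang and Pirot.
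\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite and simple, and logarithms are natural. Given a graph $G$ and a positive integer $t$, the {\em power} $G^t$ is obtained by joining every two vertices whose distance in $G$ is at most $t$. Writing $L(G)$ for the line graph, we call $\chi_t(G)=\chi(G^t)$ the {\em distance-$t$ chromatic number} and $\chi'_t(G)=\chi((L(G))^t)$ the {\em distance-$t$ chromatic index} of $G$. A graph is {\em $F$-free} if none of its subgraphs is isomorphic to $F$.

Let $\chi_t(d,\ell)$ and $\chi'_t(d,\ell)$ be the largest values of these two parameters on $C_\ell$-free graphs of maximum degree at most $d$. How do they grow when $t$ and $\ell$ are fixed and $d\to\infty$? Greedy colouring gives $\chi_t(d,\ell)\le d^t+1$ and $\chi'_t(d,\ell)\le 2d^t$. We begin with what else is known.

For $t=1$, Johansson~\cite{Joh96} proved that $\chi_1(d,3)=O(d/\log d)$. Molloy~\cite{Mol19} brought the constant down to $1+o(1)$, and Davies, Kang, Pirot and Sereni~\cite{DKPS20} did so for all $\ell$. Random graphs show that it is at least $1/2$, and the remaining factor $2$ is a long-standing problem.

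For general $t$, following work on graphs of given girth~\cite{AlMo02,KaKa14,KaPi16}, Kang and Pirot~\cite{KaPi18} established the order $\Theta(d^t/\log d)$ in three cases: for $\chi_t(d,\ell)$ with $\ell\ge 2t+2$ even, for $\chi'_t(d,\ell)$ with $t\ge2$ and $\ell\ge 2t$ even, and for $\chi_t(d,\ell)$ with $t$ and $\ell\ge 3t$ odd. They asked how the implicit constants depend on $t$ and $\ell$. They also asked whether $3t$ can be lowered, their constructions ruling out only the odd lengths below $t$.

Their method is to count the edges within each neighbourhood of the power and apply a theorem of Alon, Krivelevich and Sudakov~\cite{AKS99}. The sharper form of that theorem due to Hurley and Pirot~\cite{HuPi21} turns their counts into explicit bounds, but none of these is below $(1+o(1))d^t/\log d$. The random constructions, on the other hand, give only a constant times $d^t/(t\log d)$, so the gap grows with $t$. Recently Bi, Bradshaw, Dhawan and Xu~\cite{BBDX26} reached $\chi'_t(G)\le(2+o(1))d^t/(t\log d)$ when $t=2$ and a fixed bipartite graph is excluded, and for all $t\ge 2$ when {\em every} cycle of length at most $2t$ is excluded.

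Our main results reduce the gap to a factor $2$ in all three cases, and locate the threshold for odd cycles exactly.

\begin{theorem}\label{thm:even}
Fix a positive integer $t$ and an even integer $\ell$, and let $d\to\infty$.
\begin{enumerate}
\item\label{thm:even,vertex} If $\ell\ge 2t+2$, then
$\displaystyle \left(\frac12-o(1)\right)\frac{d^t}{t\log d}\le\chi_t(d,\ell)\le(1+o(1))\frac{d^t}{t\log d}$.
\item\label{thm:even,edge} If $t\ge2$ and $\ell\ge 2t$, then
$\displaystyle (1-o(1))\frac{d^t}{t\log d}\le\chi'_t(d,\ell)\le(2+o(1))\frac{d^t}{t\log d}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:odd}
Fix odd integers $t\ge1$ and $\ell\ge3$, and let $d\to\infty$.
\begin{enumerate}
\item\label{thm:odd,short} If $\ell<3t$, then $\chi_t(d,\ell)=\Theta(d^t)$.
\item\label{thm:odd,long} If $\ell\ge 3t$, then
$\displaystyle \left(\frac12-o(1)\right)\frac{d^t}{\log d}\le\chi_t(d,\ell)\le(1+o(1))\frac{d^t}{\log d}$.
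\end{enumerate}
\end{theorem}

Our contributions are the upper bounds in Theorem~\ref{thm:even} and the lower bounds in Theorem~\ref{thm:odd}. The lower bounds in Theorem~\ref{thm:even} come from the usual random graphs, and the upper bound in Theorem~\ref{thm:odd}\ref{thm:odd,long} is what~\cite{KaPi18} and~\cite{HuPi21} give together. One consequence is that, for every odd $t\ge3$, excluding a long even cycle saves asymptotically more colours than excluding a long odd one, by a factor of at least $t/2$.

Theorem~\ref{thm:even} is a case of a more general result. Let $T$ be a tree with at least one edge and let $P$ be one part of its bipartition. Form $S_t(T,P,r)$ from $T$ by adding $r$ new vertices, the {\em apices}, and joining every apex to every vertex of $P$ by a path of length $t$ with its own new internal vertices. (For $r=1$ this construction is due to Faudree and Simonovits~\cite{FaSi83}.) We call a graph {\em $t$-suspended} if it is a subgraph of some $S_t(T,P,r)$.

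\begin{theorem}\label{thm:general}
Fix a positive integer $t$ and a graph $F$. The following hold for all $F$-free graphs $G$ of maximum degree at most $d$, as $d\to\infty$.
\begin{enumerate}
\item\label{thm:general,vertex} If $F$ is $t$-suspended, then $\chi_t(G)\le(1+o(1))d^t/(t\log d)$.
\item\label{thm:general,edge} If $t\ge2$ and $F$ is $(t-1)$-suspended, then $\chi'_t(G)\le(2+o(1))d^t/(t\log d)$.
\end{enumerate}
\end{theorem}

For example, take any bipartite multigraph and replace each edge by a path of length $k$, where $k\ge t+1$. The result is $t$-suspended: the vertices on one side serve as apices, those on the other side are the centres of disjoint spiders with legs of length $k-t$, and one extra vertex adjacent to all the centres completes the tree. If there are no parallel edges, then $k=t$ is allowed too. In particular, all even cycles of length at least $2t+2$ and all theta graphs with paths of a common length at least $t+1$ are $t$-suspended. The $1$-suspended graphs are precisely the bipartite graphs.

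Theorem~\ref{thm:general} thus answers the closing question of~\cite{KaPi18}, which asks for a natural class of excluded graphs beyond cycles. Part~\ref{thm:general,vertex} for $t=1$ is a theorem of Anderson, Bernshteyn and Dhawan~\cite{ABD23}, and part~\ref{thm:general,edge} contains both of the results from~\cite{BBDX26} quoted above.

We rely on three colouring theorems. The first is the bound of Hurley and Pirot, which we use for odd cycles.

\begin{lemma}[\cite{HuPi21}]\label{lem:HP}
If $\hG$ has maximum degree at most $\hD$ and each of its neighbourhoods spans at most $\hD^2/f$ edges, where $f\le\hD$, then $\chi(\hG)\le(1+o(1))\hD/\log f$ as $f\to\infty$.
\end{lemma}

Applied to $G^t$, this cannot yield Theorem~\ref{thm:even}\ref{thm:even,vertex} for $t\ge2$, because already trees force $f=O(d^{\lceil t/2\rceil})$. For even cycles we use instead a result of Bradshaw, Dhawan, Methuku and Wigal.

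\begin{lemma}[\cite{BDMW25}]\label{lem:BDMW}
Fix $s\ge2$. If $\hG$ has maximum degree at most $\hD$ and any $s$ distinct vertices have at most $\hD/\log^{16s}\hD$ common neighbours, then $\chi(\hG)\le(1+o(1))\hD/\log\hD$ as $\hD\to\infty$.
\end{lemma}

For edges we need a third result, from~\cite{BBDX26}, stated below as Lemma~\ref{lem:BBDX}. All three hold for list colouring, and therefore so do our upper bounds.

When only one cycle length is excluded, two balls of radius $t$ may share almost $d^t$ vertices. The main step towards Theorem~\ref{thm:general} is Lemma~\ref{lem:balls}, which says that a large enough constant number of such balls share only $O(d^{t-1})$. We give the lower bounds in Section~\ref{sec:constructions} and the upper bounds in Section~\ref{sec:proofs}.

\section{Constructions}\label{sec:constructions}

We shall twice use the following fact. If $G$ has a homomorphism to a graph with no cycle of length at most $g$, then $G$ has no odd cycle of length at most $g$. Indeed, the image of an odd cycle is an odd closed walk, which contains an odd cycle.

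Our first construction gives Theorem~\ref{thm:odd}\ref{thm:odd,short}. Like those in~\cite{KaPi16,KaPi18}, it consists of layers of words joined in the manner of De Bruijn graphs. There the layers are placed around a $t$-cycle, whereas we place them along a subdivided complete graph.

\begin{proposition}\label{prop:oddgirth}
Let $t\ge3$ be odd and $d\ge9$. There is a graph $G$ of maximum degree at most $d$, with no odd cycle shorter than $3t$, such that $G^t$ has a clique of size $\lfloor d/3\rfloor^t$.
\end{proposition}

\begin{proof}
Let $q=\lfloor d/3\rfloor$ and $[q]=\{1,\dots,q\}$. A word over $[q]$ {\em follows} another if it arises from it by deleting the first symbol and appending a symbol at the end. Any word of length $j$ can be turned into any word of length $j$ in exactly $j$ such steps.

For each $i\in[q]$, take two copies $U_i$ and $U'_i$ of $[q]^{t-1}$. For all $i<j$ in $[q]$, take copies $U_{ij}^{(1)},\dots,U_{ij}^{(t-1)}$ of $[q]^{t-2}$. Let $G$ be the graph on the disjoint union of these sets with the following edges.
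\begin{itemize}
\item A word of $U_i$ is joined to a word of $U'_i$ if either one follows the other.
\item For $1\le h\le t-2$, each word of $U_{ij}^{(h)}$ is joined to the $q$ words of $U_{ij}^{(h+1)}$ that follow it.
\item Each word of $U_i$ is joined to its prefix of length $t-2$ in $U_{ij}^{(1)}$, and each word of $U_j$ to its prefix of length $t-2$ in $U_{ij}^{(t-1)}$.
\end{itemize}
Vertices in the sets $U_i$ have degree at most $2q+(q-1)\le d$, and all others have degree at most $2q$. As $t-1$ is even, any two words of $U_i$ are connected by a walk of length $t-1$ that alternates between $U_i$ and $U'_i$. For $i<j$, any word of $U_i$ is connected to any word of $U_j$ by a path of length $1+(t-2)+1$. So $U_1\cup\dots\cup U_q$ is a clique of size $q^t$ in $G^t$.

Collapsing each of the sets above to a single vertex is a homomorphism. Its image is obtained from $K_q$ by replacing every edge with a path of length $t$ and attaching a pendant edge to every original vertex. That graph has girth $3t$.
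\end{proof}

Next we turn to random graphs. For edge-colouring we quote a result of Kaiser and Kang.

\begin{proposition}[{\cite[Proposition~1.3]{KaKa14}}]\label{prop:KaKa}
Fix $t\ge2$ and $g\ge3$. There are graphs $G$ of maximum degree at most $d$ and girth greater than $g$ with $\chi'_t(G)\ge(1-o(1))d^t/(t\log d)$ as $d\to\infty$.
\end{proposition}

The vertex analogue is also standard, cf.~\cite{AlMo02,AtFr04}. We include a proof because we need both the constant and paths of length exactly $t$.

\begin{proposition}\label{prop:random}
Fix $t\ge1$, $g\ge3$ and $\eps>0$. For all large $d$, there is a graph $R$ of maximum degree at most $d$ and girth greater than $g$ in which every set of at least $(2+\eps)t d^{-t}(\log d)|V(R)|$ vertices contains both ends of a path of length exactly $t$. In particular, $\chi_t(R)\ge d^t/((2+\eps)t\log d)$.
\end{proposition}

\begin{proof}
Set $n=d^{g+t+1}$, $p=(d-d^{2/3})/n$, $z=n/d^t$ and $k=\lceil(2+\eps/2)tz\log d\rceil$, and consider the binomial random graph $G(n,p)$. Call a vertex {\em bad} if it has degree greater than $d$ or lies on a cycle of length at most $g$. By Chernoff's bound, the expected number of bad vertices is at most $n\exp(-d^{1/3}/2)+gd^g=o(z)$. So with probability $1-o(1)$ there are at most $z$ of them.

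Fix disjoint vertex sets $S$ and $Z$ of sizes $k$ and $z$. Consider all paths of length $t$ in $K_n$ with both ends in $S$ and no internal vertex in $S\cup Z$. The expected number of them present in $G(n,p)$ is
\[
\mu=(1+o(1))\frac{k^2d^t}{2n}=(1+\eps/4+o(1))\,kt\log d.
\]
For $1\le i<t$, each of these paths shares exactly $i$ edges with $O(kn^{t-i-1})$ others. To see this, note that if the shared edges form a single subpath, then the other path has $t-i$ further vertices, one of which is an end and so lies in $S$; otherwise it has at most $t-i-1$ further vertices. Hence the expected number of pairs of distinct paths that share an edge and are both present is
\[
O\left(\mu\sum_{i=1}^{t-1}kn^{t-i-1}p^{t-i}\right)=O\left(\frac{\mu kd^{t-1}}{n}\right)=o(\mu).
\]
By Janson's inequality (see~\cite{AlSp}), the probability that none of the paths is present is at most $\exp(-(1-o(1))\mu)$. Since $z=o(k)$, the number of choices for $(S,Z)$ is at most
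\[
(en/k)^k(en/z)^z\le\exp((1+o(1))kt\log d).
\]
Thus with probability $1-o(1)$ a path is present for every choice of $(S,Z)$.

Take an outcome with both properties, and obtain $R$ by deleting a set $Z$ of $z$ vertices that includes all the bad ones. For large $d$ we have $k\le(2+\eps)td^{-t}(\log d)(n-z)$, as required.
\end{proof}

If only odd cycles matter, we can gain a factor $t$. The idea is to use Proposition~\ref{prop:random} with degree about $d^{1/t}$, which divides the logarithm by $t$, and to spend the rest of the degree on blowing up each vertex into a clique of the power. To lose nothing in the blow-up, we use the asymptotic solution of the degree--diameter problem by Cames van Batenburg and Korsky.

\begin{lemma}[\cite{CaKo26}]\label{lem:moore}
Fix $j\ge1$. There are graphs of maximum degree at most $d$ and diameter at most $j$ with $(1+o(1))d^j$ vertices as $d\to\infty$.
\end{lemma}

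\begin{proposition}\label{prop:product}
Fix an odd $t\ge3$ and $g\ge3$. There are graphs $G$ of maximum degree at most $d$, with no odd cycle of length at most $g$, such that $\chi_t(G)\ge(1/2-o(1))d^t/\log d$ as $d\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and put
\[
d_0=\lfloor d/\log d\rfloor,\qquad d_1=\lceil d^{1/t}\log d\rceil,\qquad d_2=\lfloor(d-d_0)/d_1\rfloor.
\]
Then $d_1d_2=(1-o(1))d$ and $t\log d_1=(1+o(1))\log d$. Let $R$ be given by Proposition~\ref{prop:random} for degree $d_1$. By Lemma~\ref{lem:moore}, there is a graph $M$ of maximum degree less than $d_2$ and diameter at most $t$ with $(1+o(1))d_2^t$ vertices. There is also a graph $M'$ of maximum degree less than $d_0$ and diameter at most $t-1$ with $(1+o(1))d_0^{t-1}$ vertices. Since $d_2^t\le d^{t-1}/\log^t d$, we have $|V(M)|\le|V(M')|$ for large $d$.

Let $G_0$ be the graph on $V(R)\times V(M)$ in which $(u,a)$ is joined to $(v,b)$ when $uv\in E(R)$ and $a,b$ are equal or adjacent in $M$. We call $\{u\}\times V(M)$ the {\em fibre} of $u$. Let $D$ be the bipartite graph on two copies of $V(M')$ in which $a$ in the first copy is joined to $b$ in the second when $a,b$ are equal or adjacent in $M'$. Obtain $G$ from $G_0$ by adding a new copy of $D$ for each $u\in V(R)$ and identifying the fibre of $u$ with a subset of its first part.

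The maximum degree of $G$ is at most $d_1d_2+d_0\le d$. Attach a pendant vertex $u'$ to each vertex $u$ of $R$, and map the two parts of the copy of $D$ for $u$ to $u$ and $u'$, respectively. This is a homomorphism from $G$ to a graph of girth greater than $g$, so $G$ has no odd cycle of length at most $g$.

As $t-1$ is even, any two vertices in the first part of $D$ are connected by a walk of length $t-1$. So every fibre is a clique of $G^t$. Now let $u_0\dots u_t$ be a path in $R$. For any $a,b\in V(M)$, there is a sequence $a=a_0,\dots,a_t=b$ whose consecutive terms are equal or adjacent in $M$, and then $(u_0,a_0)\dots(u_t,a_t)$ is a path in $G_0$. So the fibres of $u_0$ and $u_t$ are completely joined in $G^t$. By the choice of $R$, an independent set of $G^t$ therefore contains at most $(2+\eps)td_1^{-t}(\log d_1)|V(R)|$ vertices of $G_0$. Thus
\[
\chi_t(G)\ge\frac{|V(M)|\,d_1^t}{(2+\eps)t\log d_1}=(1+o(1))\frac{d^t}{(2+\eps)\log d}.
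\]
Since $\eps$ was arbitrary, the result follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:even},~\ref{thm:odd} and~\ref{thm:general}}\label{sec:proofs}

Throughout this section, $G=(V,E)$ has maximum degree at most $d$. For $x\in V$, let $A_i(x)$ be the set of vertices at distance $i$ from $x$, and let $A_{\le i}(x)$ be the ball of radius $i$ about $x$. The number of non-backtracking walks from $x$ of length between $1$ and $i$ is at most
\begin{align}\label{eqn:walks}
\sum_{h=0}^{i-1}d(d-1)^h\le d^i.
\end{align}
In particular, $|A_i(x)|\le d^i$ and $|A_{\le i}(x)|\le 2d^i$, and $G^t$ has maximum degree at most $d^t$. For disjoint $W,Q\subseteq V$, we write $e(W,Q)$ for the number of edges between $W$ and $Q$.

Our first lemma says that the common bottom level of many otherwise disjoint trees cannot be one side of a dense bipartite subgraph. It adapts to several trees an argument of Faudree and Simonovits~\cite{FaSi83} for one. The edges that we discard in its proof are akin to the ``bunched'' edges of~\cite{KaPi18}.

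\begin{lemma}\label{lem:trees}
For every $t$-suspended graph $F$, there are positive integers $m$ and $K$ with the following property. Let $G$ be $F$-free and let $W,Q\subseteq V$ be disjoint, with $W\ne\emptyset$. Let $Y_1,\dots,Y_m$ be rooted trees in $G$ such that
\begin{enumerate}
\item each $Y_a$ has height $j_a\le t$, and its set of vertices at depth $j_a$ is $W$; and
\item the sets $Q,V(Y_1)\setminus W,\dots,V(Y_m)\setminus W$ are pairwise disjoint.
\end{enumerate}
Then $e(W,Q)<K(|W|+|Q|)$.
\end{lemma}

\begin{proof}
Let $F\subseteq S_t(T,P,r)$. For $1\le j<t$, form a tree $T_j$ by attaching $r$ pendant paths of length $t-j$ to each vertex of $P$ in $T$. The far ends of these paths all lie in one part $P_j$ of the bipartition of $T_j$. Put $T_t=T$ and $P_t=P$. Continuing the $i$-th pendant path at each vertex of $P$ to the $i$-th apex, we see that
\begin{align}\label{eqn:shorter}
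F\subseteq S_t(T,P,r)\subseteq S_j(T_j,P_j,r)\qquad\text{for }1\le j\le t.
\end{align}
Let $n=\max_j|V(T_j)|$, $m=tr$ and $K_J=(2m(n+1))^J$. We show by induction on $J=j_1+\dots+j_m$ that $e(W,Q)<K_J(|W|+|Q|)$, so that $K=K_{mt}$ will do.

If some $j_a$ is $0$, then $|W|=1$ and $e(W,Q)\le|Q|$, which suffices. Suppose then that every $j_a$ is positive and, for a contradiction, that $e(W,Q)\ge K_J(|W|+|Q|)$. Write $K'=K_{J-1}$. Partition $W$ according to which child of the root of $Y_a$ a vertex descends from, and call the non-empty classes the {\em branches} of $Y_a$. (If $j_a=1$, these are singletons.)

Let $W'$ be a branch of $Y_a$, and let $Q'$ consist of the vertices of $Q$ with at least $2K'$ neighbours in $W'$. Replace $Y_a$ by its subtree rooted at the corresponding child, and remove $W\setminus W'$ from the other trees. The inductive hypothesis then applies to $W'$ and $Q'$, and gives
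\[
e(W',Q')<K'|W'|+K'|Q'|\le K'|W'|+\tfrac12e(W',Q').
\]
So $e(W',Q')<2K'|W'|$. From the bipartite graph between $W$ and $Q$, discard the edges between $W'$ and $Q'$, simultaneously for all branches $W'$ of all $m$ trees. At most $2mK'|W|$ edges are lost, so at least $2mnK'(|W|+|Q|)$ remain. The remaining graph thus has a non-empty subgraph $H$ of minimum degree at least $2mnK'$. In $H$, each vertex of $Q$ has fewer than $2K'$ neighbours in any one branch.

Since $m=tr$, some $r$ of the trees $Y_a$ have the same height $j$. We embed $T_j$ in $H$ one vertex at a time, each vertex after the first having exactly one neighbour already embedded. We send $P_j$ into $W$, and require that no two of its images lie in a common branch. An image in $Q$ can always be found because $H$ has minimum degree at least $n$. When we need an image in $W$ adjacent to a given $v\in Q$, the earlier images occupy fewer than $mn$ branches. These contain fewer than $2mnK'$ neighbours of $v$ in $H$, so again a choice is available.

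In each of the $r$ chosen trees, the paths from the root to the images of $P_j$ have length $j$ and share only the root, as they end in different branches. Paths in different trees can meet only in $W$, and no path meets $W\cup Q$ before its last vertex. Hence $G$ contains $S_j(T_j,P_j,r)$, which by~\eqref{eqn:shorter} contradicts that $G$ is $F$-free.
\end{proof}

We can now bound the intersection of many balls. The exponent $t-1$ below is best possible, as shown by balls in a tree whose centres have a common neighbour. Counting spiders with prescribed feet is a device familiar from the Tur\'an theory of subdivisions, see e.g.~\cite{CJL21}.

\begin{lemma}\label{lem:balls}
For every $t$-suspended graph $F$, there are constants $s\ge2$ and $C$, independent of $d$, such that if $G$ is $F$-free and $X$ is a set of $s$ vertices, then
\[
\Bigl|\bigcap_{x\in X}A_{\le t}(x)\Bigr|\le Cd^{t-1}.
\]
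\end{lemma}

\begin{proof}
Take $m$ and $K$ from Lemma~\ref{lem:trees}, and set $p=m+2K$ and $s=p^t$. A {\em $j$-spider} with {\em centre} $w$ and {\em feet} $y_1,\dots,y_p$ is a union of $p$ paths of length $j$, its {\em legs}, where the $a$-th leg runs from $y_a$ to $w$ and any two legs share only $w$.

At most $2sd^{t-1}$ vertices are within distance $t-1$ of some member of $X$. Any other vertex $v$ of the intersection has $X\subseteq A_t(v)$. In a breadth-first search tree rooted at $v$, the paths to $X$ form a subtree with $p^t$ leaves, all at depth $t$. Some vertex $w$ of this subtree has at least $p$ children. If $w$ has depth $t-j$, then $1\le j\le t$, the vertex $w$ is the centre of a $j$-spider with feet in $X$, and $v$ is one of the at most $d^{t-j}$ vertices of $A_{t-j}(w)$. There are at most $ts^p$ choices for $j$ and the feet. So it is enough to show, for fixed $j$ and $y_1,\dots,y_p$, that the set $W_0$ of centres of $j$-spiders with these feet has size $O(d^{j-1})$.

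We may assume that $W_0\ne\emptyset$. Choose one spider for each $w\in W_0$. Give every vertex of $G$, independently and uniformly at random, one of $pj+1$ labels: either $*$, or a pair $(a,i)$ with $1\le a\le p$ and $0\le i<j$. Keep a spider if its centre is labelled $*$ and, for all $a$ and $i$, the vertex $i$ steps from $y_a$ along its $a$-th leg is labelled $(a,i)$. Each spider is kept with probability $c=(pj+1)^{-(pj+1)}$. Fix a labelling for which the set $W$ of centres of kept spiders has size at least $c|W_0|$.

Let $L_{a,i}$ be the set of vertices labelled $(a,i)$ that lie on kept spiders. These sets are disjoint from one another and from $W$. Moreover, $L_{a,0}=\{y_a\}$ and $|L_{a,i}|\le d^i$. In the sequence $L_{a,0},\dots,L_{a,j-1},W$, every vertex of a set other than the first has a neighbour in the preceding set. Choosing one such neighbour as its parent, we obtain a tree $Y_a$ rooted at $y_a$ whose levels are these sets.

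We apply Lemma~\ref{lem:trees} to $Y_1,\dots,Y_m$, using the other $2K$ legs to form $Q=\bigcup_{a>m}L_{a,j-1}$. Every vertex of $W$ has at least $2K$ neighbours in $Q$, so
\[
2K|W|\le e(W,Q)<K(|W|+|Q|).
\]
Therefore $c|W_0|\le|W|<|Q|\le2Kd^{j-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\ref{thm:general,vertex}]
Let $\hG=G^t$ and $\hD=d^t$. By Lemma~\ref{lem:balls}, any $s$ vertices of $\hG$ have at most $Cd^{t-1}$ common neighbours, which is less than $\hD/\log^{16s}\hD$ for large $d$. Lemma~\ref{lem:BDMW} now gives the bound.
\end{proof}

Lemma~\ref{lem:BDMW} does not apply to $(L(G))^t$, since all the edges at one vertex may have about half of their neighbours in common. The next result was designed for this difficulty. It is the case $\gamma=1/2$, $N=1$ of~\cite[Theorem~1.7]{BBDX26}, with slightly stronger hypotheses.

\begin{lemma}[\cite{BBDX26}]\label{lem:BBDX}
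Let $\eps\in(0,1)$ and let $\hD$ be large enough in terms of $\eps$. Let $\hG$ have maximum degree at most $\hD$. Suppose that there are a reflexive symmetric relation on $V(\hG)$, whose related pairs are called {\em friends}, and a family $\mathcal X$ of subsets of $V(\hG)$ such that the following hold.
\begin{enumerate}
\item\label{c:strangers} Two vertices that are not friends have at most $\hD/\log^{20}\hD$ common neighbours.
\item\label{c:family} Each member of $\mathcal X$ has size at most $\hD^{1/2}$, each vertex lies in at most $\hD$ members, and the friends of each vertex can be covered by at most $\hD^{\eps/24}$ members.
\item\label{c:private} For each $X\in\mathcal X$ there is $B\subseteq V(\hG)$ such that each vertex of $X$ has at most $\hD/2$ neighbours outside $B$, and any two distinct vertices of $X$ have at most $\hD/\log^{20}\hD$ common neighbours in $B$.
\end{enumerate}
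Then $\chi(\hG)\le(1+\eps)\hD/\log\hD$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}\ref{thm:general,edge}]
Fix $\eps\in(0,1)$ and let $d$ be large. For $u\in V$, let $E_u$ be the set of edges with an endpoint in $A_{\le t-1}(u)$. Each of these is the last edge of a non-backtracking walk from $u$ of length at most $t$, so $|E_u|\le d^t$ by~\eqref{eqn:walks}. In $\hG=(L(G))^t$, the neighbours of an edge $uv$ all lie in $E_u\cup E_v$, so we may take $\hD=2d^t$.

Put $\theta=1/(2\log^{20}\hD)$, and call two distinct vertices $u,v$ {\em similar} if $|E_u\cap E_v|>\theta d^t$. Take $s$ and $C$ from Lemma~\ref{lem:balls} with $t-1$ in place of $t$, and let $b=\lceil2s/\theta\rceil=O(\log^{20}d)$.

We claim that every vertex is similar to fewer than $b$ others. Suppose that $u$ is similar to distinct vertices $v_1,\dots,v_b$. Let $Z$ be the set of vertices within distance $t-1$ of at least $s$ of the $v_i$. Lemma~\ref{lem:balls} gives $|Z|\le b^sCd^{t-2}$. An edge with no endpoint in $Z$ belongs to at most $2s-2$ of the sets $E_{v_i}$, and there are at most $d|Z|$ other edges. Hence
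\[
2sd^t\le b\theta d^t<\sum_{i=1}^b|E_u\cap E_{v_i}|\le(2s-2)d^t+b^{s+1}Cd^{t-1}.
\]
This fails for large $d$, which proves the claim. We can therefore partition $V$ greedily into sets $V_1,\dots,V_b$, none of which contains a similar pair.

Declare two edges to be friends if an endpoint of one is equal or similar to an endpoint of the other. Let $\mathcal X$ consist of the sets $X_{u,i}=\{uv\in E: v\in V_i\}$ for $u\in V$ and $1\le i\le b$. We check the conditions of Lemma~\ref{lem:BBDX}.
\begin{enumerate}
\item If $uv$ and $u'v'$ are not friends, then $|(E_u\cup E_v)\cap(E_{u'}\cup E_{v'})|\le4\theta d^t=\hD/\log^{20}\hD$.
\item We have $|X_{u,i}|\le d\le\hD^{1/2}$ since $t\ge2$, and each edge lies in at most two members of $\mathcal X$. Every friend of a given edge is incident to one of at most $2b$ vertices, so at most $2b^2\le\hD^{\eps/24}$ members cover them all.
\item For $X_{u,i}$, take $B=E\setminus E_u$. Only $|E_u|\le\hD/2$ edges lie outside $B$. If $uv,uv'\in X_{u,i}$ are distinct, then their common neighbours in $B$ belong to $E_v\cap E_{v'}$. As $v$ and $v'$ are not similar, there are at most $\theta d^t\le\hD/\log^{20}\hD$ of them.
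\end{enumerate}
Thus $\chi'_t(G)\le(1+\eps)2d^t/(t\log d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $j\ge1$ and let $\ell\ge2j+2$ be even. If $T$ is a path of length $\ell-2j$ and $P$ is the part containing its ends, then $C_\ell\subseteq S_j(T,P,1)$. Taking $j=t$ and $j=t-1$, we obtain the two upper bounds from Theorem~\ref{thm:general}. The lower bounds are Propositions~\ref{prop:random} and~\ref{prop:KaKa} with $g=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Part~\ref{thm:odd,short} follows from Proposition~\ref{prop:oddgirth} and the greedy bound. The lower bound in part~\ref{thm:odd,long} follows from Proposition~\ref{prop:random} if $t=1$ and from Proposition~\ref{prop:product} if $t\ge3$.

For the upper bound, write $\ell=3t+2k$ with $k\ge0$, let $G$ be $C_\ell$-free, and let $x\in V$. By Lemma~\ref{lem:HP} with $\hD=d^t$ and $f=\Omega(d)$, we need only show that the neighbourhood of $x$ in $G^t$ spans $O(d^{2t-1})$ edges. This estimate is due to Kang and Pirot~\cite{KaPi18}; we give a short proof by deletion.

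For each ordered pair of distinct vertices of $A_{\le t}(x)$ at distance at most $t$, fix one shortest path from the first to the second. At most $2d^{2t-1}$ of these paths are shorter than $t$, and at most $2(t+1)d^{2t-1}$ of the others meet $A_{\le t-1}(x)$. Discard both kinds. Every path $v_0\dots v_t$ that is left has both ends in $A_t(x)$. Set $\lambda=\ell t$, and apply the following rules for as long as either deletes something.
\begin{itemize}
\item If at most $\lambda$ of the remaining paths begin with a given sequence $v_0\dots v_{t-1}$, delete them.
\item If at most $\lambda d^{t-1}$ of the remaining paths end at a given vertex, delete them.
\end{itemize}
The first rule is used at most $d^{2t-1}$ times and the second at most $d^t$ times, so they delete at most $2\lambda d^{2t-1}$ paths. It is therefore enough to show that no path survives.

Suppose otherwise, and let $W$ and $Q$ be the sets of last and of penultimate vertices of the surviving paths; these sets may overlap. By the first rule, each vertex of $Q$ has more than $\lambda$ neighbours in $W$. By the second, each vertex of $W$ has more than $\lambda$ neighbours in $Q$, since at most $d^{t-1}$ paths have two prescribed last vertices. As $\lambda>2k$, we can greedily find a path $\Pi$ of length $2k$ inside $W\cup Q$ with ends $w,w'\in W$. (If $k=0$, then $w=w'$.)

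Fix a breadth-first search tree rooted at $x$. More than $\lambda d^{t-1}\ge(2kt+1)d^{t-1}$ surviving paths end at $w$. At most $2ktd^{t-1}$ of them contain another vertex of $\Pi$. They have distinct first vertices, so at most $d^{t-1}$ of them begin at a vertex descending from the same child of $x$ as $w'$. Choose one of neither kind, and let $v$ be its first vertex. This path and $\Pi$ together form a path of length $t+2k$ from $v$ to $w'$ that avoids $A_{\le t-1}(x)$. The tree paths from $x$ to $v$ and to $w'$ complete it to a cycle of length $3t+2k=\ell$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Kang and Pirot~\cite{KaPi18} asked whether, within each parity of $\ell$, there is a critical length at which $\chi_t(d,\ell)$ drops from order $d^t$ to order $d^t/\log d$. They denoted these hypothetical lengths by $\ell^{\mathrm e}_t$ and, for odd $t$, by $\ell^{\mathrm o}_t$. Theorem~\ref{thm:odd} shows that $\ell^{\mathrm o}_t$ exists and equals $3t$. They also raised the possibility that $|\ell^{\mathrm o}_t-\ell^{\mathrm e}_t|=1$. This cannot hold for any odd $t\ge5$, because $\ell^{\mathrm e}_t\le2t+2$ whenever it exists.

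For $t\in\{3,5\}$, the order of $\chi_t(d,\ell)$ is now known for every $\ell$. Indeed, the polarity graphs of generalised quadrangles and hexagons~\cite{Del85,LUW99} have maximum degree $q+1$, diameter $t$, more than $q^t$ vertices and no even cycle shorter than $2t+2$. Here $q$ is any odd power of $2$ or of $3$, respectively. Hence $(\ell^{\mathrm e}_3,\ell^{\mathrm o}_3)=(8,9)$ and $(\ell^{\mathrm e}_5,\ell^{\mathrm o}_5)=(12,15)$.

Our results leave the following questions open.
\begin{enumerate}
\renewcommand{\labelenumi}{\arabic{enumi}.}
\item Are the even thresholds $2t+2$ and $2t$ in Theorem~\ref{thm:even} best possible for all $t$? Theorem~\ref{thm:general} cannot lower them, since every cycle in a $t$-suspended graph has length at least $2t+2$.
\item Can the factor $2$ between our upper and lower bounds be reduced for some $t\ge2$ without first doing so for $t=1$?
\item For odd $t$ and odd $\ell<3t$, how does $\chi_t(d,\ell)/d^t$ behave as $d\to\infty$? Proposition~\ref{prop:oddgirth} and the greedy bound place it asymptotically between $3^{-t}$ and $1$.
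\end{enumerate}

\end{document}
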